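\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\sH{{\mathsf H}}
\def\sK{{\mathsf K}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\gB{{\mathfrak B}}
\def\gR{{\mathfrak R}}
\def\gZ{{\mathfrak Z}}
\def\gp{{\mathfrak p}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\noindent{\large\bf Poincar\'e symmetry in real Hilbert space: A short proof of the Moretti--Oppio theorem}

\bigskip
\noindent{\small Claude. Autonomous unpublished manuscript}

\bigskip
\noindent{\small{\bf Abstract}. Moretti and Oppio proved that an elementary relativistic system with non-negative squared mass, described in a real Hilbert space, has a Poincar\'e invariant complex structure. It is unique up to sign, and the observables are exactly the selfadjoint operators which are complex linear for it. They gave two versions of the result, one for irreducible representations and one for irreducible algebras of observables. We give a short proof of both in full. In the first part, the complex structure is written down as $i$ times the sign of the energy, and it is central because that sign is a Lorentz invariant function on the momentum spectrum. In the second part, an elementary algebraic identity shows that the same operator commutes with the whole algebra of observables. This replaces the classification of real commutants and the exclusion of its real and quaternionic cases. No analytic vectors, Casimir operator theory, modular theory or classification of representations are used.}

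\tableofcontents

\section{Introduction}

\subsection{The problem and its known solutions}
Sol\`er's theorem \cite{So} leaves three choices for the scalars of quantum theory: real, complex and quaternionic. St\"uckelberg \cite{St} argued from the uncertainty principle that a real theory must contain an operator playing the part of $i$. Moretti and Oppio \cite{MO} derived this rigorously from Poincar\'e symmetry. Their result has two versions, Theorems 4.3 and 5.11 of \cite{MO}.

Their proof of the first version shows that the squared mass is a scalar, by means of essential selfadjointness in the enveloping algebra, analytic vectors and an unbounded Schur lemma. A six-part argument with polar decompositions then shows that the phase of the time-translation generator is invariant. For the second version they classify the commutants of irreducible real von Neumann algebras and exclude two of the three types separately. One more argument \cite[Proposition 5.17]{MO} proves that the two settings are equivalent.

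The method was carried over to quaternionic spaces in \cite{MO2,Ga}. The correspondence between real and complex irreducible representations of the Poincar\'e group is treated in \cite{Pe}. According to \cite[Section 4.2]{MO}, Neeb and \'Olafsson \cite{NO} sketch another proof of the existence of the complex structure, based on modular theory. We rely on that description of their sketch, and claim no priority over it for the existence statement.

\subsection{Main results and structure of this work}
We prove every assertion of Theorems 4.3 and 5.11 and of Proposition 5.17 in \cite{MO}. No result of that paper is used. The textbook facts we need are stated in the Appendix.

There are two steps. First, Lorentz invariant functions of the four-momentum which satisfy a reality condition belong to the center of the algebra generated by the representation. Three such functions suffice: the indicator of the spacelike region, the indicator of the origin, and $i$ times the sign of the energy on the double cone. The last one gives the complex structure $J$. This step does not need irreducibility of the representation, so it serves both versions. Second, if $J$ commutes with all selfadjoint elements of a real $^*$-algebra containing $J$ and the representation, then the range of every commutator $[J,A]$, with $A$ in the algebra, is pointwise fixed by time translations. Hence $[J,A]=0$.

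Several ingredients are old. The invariance of the sign of the energy goes back to Wigner \cite{Wi}. Its use as a complex structure is familiar from the quantization of linear fields \cite{AM,Ka}. The derivation of uniqueness from Schur's lemma follows \cite{MO}. The second step is in the spirit of Herstein's work on the symmetric elements of a ring with involution \cite{He}. Our contribution is the way these are combined, which removes the domain analysis from the first version and the case distinctions from the second.

Section \ref{sec2} fixes the notation and proves two lemmas. Sections \ref{sec3} and \ref{sec4} treat the two versions of the theorem. Section \ref{sec5} contains closing comments.

\section{Technical results for real (and complex) Hilbert spaces}\label{sec2}

\subsection{Algebras and complex structures}
Let $\sH$ be a real or complex Hilbert space, $\gB(\sH)$ its algebra of bounded operators and $\cL(\sH)$ its set of projectors, always meant to be orthogonal. A prime denotes the commutant in $\gB(\sH)$. A {\bf von Neumann algebra} is a $^*$-closed set $\gR\subset\gB(\sH)$ with $\gR=\gR''$. We put $\gZ_\gR:=\gR\cap\gR'$ and $\cL_\gR:=\gR\cap\cL(\sH)$. A $^*$-closed family is {\bf irreducible} if $0$ and $I$ are the only projectors commuting with it.

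A {\bf complex structure} is an operator $J\in\gB(\sH)$ with $J^*=-J$ and $J^2=-I$. If $\sH$ is real, the rules $ix:=Jx$ and $(x|y)_J:=(x|y)-i(x|Jy)$ turn it into a complex Hilbert space $\sH_J$ with the same norm. We have $\gB(\sH_J)=\{J\}'$, and adjoints are the same in the two spaces.

\begin{lemma}\label{schur}
Let $\gR$ be an irreducible von Neumann algebra on $\sH$ and let $J\in\gZ_\gR$ be a complex structure. Then
$$\gR'=\bR I+\bR J\:,\qquad \gR=\{J\}'\:,$$
and $\pm J$ are the only complex structures in $\gR'$. If $\sH$ is complex, $J=\pm iI$.
\end{lemma}

\begin{proof}
If $\sH$ is complex, Schur's lemma (A1) gives $\gR'=\bC I$, so $J=\pm iI$. If $\sH$ is real, both $\gR$ and $\gR'$ commute with $J$, so they consist of operators on $\sH_J$. There $\gR$ is still irreducible, and (A1) gives $\gR'=\bR I+\bR J$. In both cases $\gR=\gR''=\{J\}'$. Finally, $(aI+bJ)^2=-I$ with $a,b\in\bR$ forces $a=0$ and $b=\pm1$.
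\end{proof}

\subsection{Invariant functions of the four-momentum}
Let $\cP=SL(2,\bC)\ltimes\bR^4$ be the covering of the proper orthochronous Poincar\'e group, with Lie algebra $\gp$. For $g\in\cP$, let $\Lambda_g$ be the associated Lorentz matrix. Throughout, $U$ is a strongly continuous unitary representation of $\cP$ on $\sH$, and $T_a$ is the operator representing the translation by $a\in\bR^4$. Thus
\begin{equation}\label{cov}
U_gT_aU_g^{-1}=T_{\Lambda_ga}\:.
\end{equation}
We write $\gR_U:=\{U_g\:|\:g\in\cP\}''$ and denote the center of $\gR_U$ by $\gZ_U$.

The {\bf G\r{a}rding space} $D$ is the span of the vectors $\int_\cP\varphi(g)U_gx\,dg$, with $\varphi\in C_0^\infty(\cP)$ real and $x\in\sH$. An operator of $\gR_U'$ can be moved under the integral sign and onto $x$, so
\begin{equation}\label{gard}
B(D)\subset D\qquad\mbox{for all }B\in\gR_U'\:.
\end{equation}
For ${\bf A}\in\gp$, let $A$ be the anti-selfadjoint generator of $t\mapsto U_{\exp t{\bf A}}=:e^{tA}$ and put $u({\bf A}):=A|_D$. Then $A=\overline{u({\bf A})}$ by (A2). Let $\tilde P_\mu$ be the generator of $t\mapsto T_{te_\mu}$, where $e_0,\dots,e_3$ is the standard basis and the speed of light is $1$. The {\bf squared mass} is
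$$M_U^2:=\big(-\tilde P_0^2+\tilde P_1^2+\tilde P_2^2+\tilde P_3^2\big)\big|_D\:,$$
and $M_U^2\geq0$ means that $(x|M_U^2x)\geq0$ for all $x\in D$.

If $\sH$ is complex, put $\sK:=\sH$. If $\sH$ is real, let $\sK:=\sH+i\sH$ be its complexification, with conjugation $C(x+iy):=x-iy$. Operators on $\sH$ are extended complex linearly to $\sK$ without change of notation. A bounded operator on $\sK$ commuting with $C$ leaves $\sH$ invariant, and we identify it with its restriction. By (A3) there is a unique projector-valued measure (PVM) $E$ on $\bR^4$, acting in $\sK$, with
$$T_a=\int e^{ip\cdot a}\,dE(p)\:,\qquad \tilde P_\mu=\int ip_\mu\,dE(p)\:,\qquad p\cdot a:=\sum_{\mu=0}^3p_\mu a_\mu\:.$$

\begin{lemma}\label{central}
Let $f:\bR^4\to\bC$ be a bounded Borel function, invariant under the proper orthochronous Lorentz group and such that $f(-p)=\overline{f(p)}$. Then $F:=\int f\,dE$ belongs to $\gZ_U$.
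\end{lemma}

\begin{proof}
By (\ref{cov}) and the uniqueness of $E$, the PVM $U_gE(\cdot)U_g^{-1}$ is the image of $E$ under $p\mapsto\Lambda_g^tp$. The transpose $\Lambda_g^t$ is again proper orthochronous, so
$$U_gFU_g^{-1}=\int f(\Lambda_g^tp)\,dE(p)=F\:.$$
In the real case, $CT_aC=T_a$ shows in the same way that $CE(\cdot)C$ is the image of $E$ under $p\mapsto-p$. Hence $CFC=\int\overline{f(-p)}\,dE(p)=F$. So $F$ acts on $\sH$ and $F\in\gR_U'$. Every $B\in\gR_U'$ commutes with the $T_a$, hence with $E$ by (A3), hence with $F$. Thus $F\in\gR_U''=\gR_U$.
\end{proof}

\section{Wigner elementary systems: The sign of the energy}\label{sec3}

\subsection{Definition and statement}
\begin{definition}[{\cite[Definition 4.1]{MO}}]
A real (complex) {\bf Wigner relativistic elementary system} ({\bf WRES}) is a strongly continuous unitary representation $U$ of $\cP$ on a separable real (complex) Hilbert space which is irreducible and {\bf locally faithful}, that is, injective near the identity. Its {\bf observables} are the selfadjoint operators whose PVM takes values in $\gR_U$.
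\end{definition}

\begin{theorem}[{\cite[Theorem 4.3]{MO}}]\label{main1}
Let $U$ be a real or complex WRES with $M_U^2\geq0$, and let $\tilde P_0=J|\tilde P_0|$ be the polar decomposition of the generator of time translations.

\smallskip\noindent{\bf (a)} $J$ is a complex structure and $J\in\gR_U$.

\smallskip\noindent{\bf (b)} $J$ commutes with every $U_g$, so that $J\in\gR_U\cap\gR_U'$.

\smallskip\noindent{\bf (c)} $J(D)\subset D$, and $Ju({\bf A})\subset u({\bf A})J$ for all ${\bf A}\in\gp$.

\smallskip\noindent{\bf (d)} Let $J_1$ be a complex structure. If $J_1\in\gR_U'$, or if $J_1u({\bf A})\subset u({\bf A})J_1$ for all ${\bf A}\in\gp$, then $J_1=\pm J$.

\smallskip\noindent{\bf (e)} For all ${\bf A}\in\gp$ we have $J\overline{u({\bf A})}=\overline{u({\bf A})}J$, and this operator is an observable.

\smallskip\noindent{\bf (f)} If $\sH$ is real, $U$ is a complex WRES on $\sH_J$ and generates the same von Neumann algebra there. Moreover $\gR_U=\gB(\sH_J)\neq\gB(\sH)$ and $\cL_{\gR_U}=\cL(\sH_J)\neq\cL(\sH)$.

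\smallskip\noindent{\bf (g)} If $\sH$ is complex, then $J=\pm iI$, $\gR_U=\gB(\sH)$ and $\cL_{\gR_U}=\cL(\sH)$.
\end{theorem}

\subsection{Construction of the complex structure}
We isolate the main step in a form which does not assume irreducibility, since it will be used again in Section \ref{sec4}.

\begin{proposition}\label{key}
Suppose that $M_U^2\geq0$, that $T_a\neq I$ for some $a$, and that $0$ and $I$ are the only projectors in $\gZ_U$. Then $\tilde P_0$ is injective, and the partial isometry $J$ in its polar decomposition is a complex structure belonging to $\gZ_U$.
\end{proposition}

\begin{proof}
Put $q(p):=p_0^2-p_1^2-p_2^2-p_3^2$. Split $\bR^4$ into the four Lorentz invariant sets
$$S:=\{q<0\}\:,\qquad\{0\}\:,\qquad V_\pm:=\{q\geq0\:,\ \pm p_0>0\}\:.$$
Since $-S=S$ and $-V_+=V_-$, Lemma \ref{central} shows that the three operators
$$E(S)\:,\qquad E(\{0\})\:,\qquad J:=iE(V_+)-iE(V_-)$$
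belong to $\gZ_U$.

Let $x\in D$. By (\ref{gard}), also $y:=E(S)x$ lies in $D$. The positive measure $\mu_y:=(y|E(\cdot)y)$ is concentrated on $S$, so
$$0\leq(y|M_U^2y)=\|\tilde P_0y\|^2-\sum_{k=1}^3\|\tilde P_ky\|^2=\int_Sq\,d\mu_y\:.$$
As $q<0$ on $S$, we get $\mu_y=0$, that is, $y=0$. Since $D$ is dense, $E(S)=0$.

The central projector $E(\{0\})$ is not $I$, because some $T_a$ is not $I$. So it is $0$.

It follows that $E(V_+)+E(V_-)=I$, and therefore $J$ is a complex structure. Moreover $p_0\neq0$ almost everywhere for $E$, and $J=\int i\,\mathrm{sgn}(p_0)\,dE$. Hence $N:=-J\tilde P_0=\int|p_0|\,dE$ is selfadjoint, positive and injective on $\sK$, and so also on $\sH$. Thus $\tilde P_0=JN$ is injective, and this is its polar decomposition by (A5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
{\bf (a), (b)} Local faithfulness and irreducibility give the last two hypotheses of Proposition \ref{key}, which proves both items. Lemma \ref{schur} now yields
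\begin{equation}\label{comm}
\gR_U'=\bR I+\bR J\:,\qquad\gR_U=\{J\}'\:.
\end{equation}

{\bf (c), (e)} The unitary $J$ commutes with $e^{tA}$, so $JA=AJ$. Together with (\ref{gard}) this gives (c). Also $(JA)^*=A^*J^*=AJ=JA$. This selfadjoint operator commutes with $J$, so by (A4) its PVM takes values in $\{J\}'=\gR_U$.

{\bf (d)} The case $J_1\in\gR_U'$ is covered by Lemma \ref{schur}. In the other case, $J_1(D)\subset D$ and $J_1A=AJ_1$ on $D$. For $x\in D$ we have $e^{tA}x\in D$, and therefore
$$\frac{d}{dt}\,e^{-tA}J_1e^{tA}x=e^{-tA}(J_1A-AJ_1)e^{tA}x=0\:.$$
So $J_1$ commutes with every $e^{tA}$. The one-parameter subgroups generate the connected group $\cP$, so $J_1\in\gR_U'$ again.

{\bf (f)} By (b), $U$ acts on $\sH_J$, where it remains unitary, strongly continuous and locally faithful. By (\ref{comm}), its commutant there consists of the complex scalars. So it is irreducible and generates $\gB(\sH_J)=\{J\}'=\gR_U$. For $x\neq0$, the projector onto $\bR x$ does not commute with $J$, because $0\neq Jx\perp x$. This gives the two inequalities.

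{\bf (g)} Lemma \ref{schur} gives $J=\pm iI$, so $\gR_U=\{J\}'=\gB(\sH)$.
\end{proof}

\section{Irreducible algebras of observables: The same complex structure}\label{sec4}

\subsection{Definition and statement}
In the second version the algebra of observables is given first, and the representation is not assumed to be irreducible on $\sH$.

\begin{definition}[{\cite[Definition 5.7]{MO}}]\label{RES}
A real {\bf relativistic elementary system} ({\bf RES}) consists of an irreducible von Neumann algebra $\gR$ on a separable real Hilbert space and a locally faithful action $g\mapsto h_g$ of $\cP$ by automorphisms of the lattice $\cL_\gR$, with the following properties.

\smallskip\noindent{\bf (i)} Only $0$ and $I$ are fixed by all the $h_g$.

\smallskip\noindent{\bf (ii)} The map $g\mapsto\mu(h_g(P))$ is continuous for each $P\in\cL_\gR$ and each $\sigma$-additive probability measure $\mu$ on $\cL_\gR$.

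\smallskip\noindent{\bf (iii)} When $h_g(P)=U_gPU_g^{-1}$ is implemented by unitaries $U_g\in\gR$, one has $\cL_\gR\subset(\{U_g\:|\:g\in\cP\}\cup\gZ_\gR)''$.
\end{definition}

\begin{theorem}[{\cite[Theorem 5.11 and Proposition 5.17]{MO}}]\label{main2}
Let $(\gR,h)$ be a real RES. Let $U$ be a locally faithful, strongly continuous unitary representation of $\cP$ with $U_g\in\gR$ and $h_g(P)=U_gPU_g^{-1}$ for all $g\in\cP$ and $P\in\cL_\gR$. Suppose that $M_U^2\geq0$.

\smallskip\noindent{\bf (a)} $\gR$ is of real-complex type: $\gR'=\bR I+\bR J$ for a complex structure $J\in\gR$, which is unique up to sign.

\smallskip\noindent{\bf (b)} $U$ is a complex WRES on $\sH_J$ which is equivalent to $(\gR,h)$: it implements $h$, and the von Neumann algebra it generates on $\sH_J$ is $\gR$. Moreover $\gR=\gB(\sH_J)$ and $\cL_\gR=\cL(\sH_J)$.

\smallskip\noindent{\bf (c)} $J$ commutes with every $U_g$. Up to sign, it is the unitary factor in the polar decomposition of $\tilde P_0$.

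\smallskip\noindent{\bf (d)} $U$ is irreducible on the real space $\sH$ as well, and $\gR=\gR_U$.
\end{theorem}

\begin{remark}
As in \cite[Theorem 5.11]{MO}, the representation $U$ is part of the data, since the hypothesis $M_U^2\geq0$ refers to it. That every RES admits such a $U$ is a separate lifting statement of Wigner--Bargmann type \cite[Proposition 5.10]{MO}. We neither use nor reprove it.
\end{remark}

\subsection{Centrality of the complex structure}
A real von Neumann algebra need not be generated by its projectors. So an operator commuting with $\cL_\gR$ may fail to commute with $\gR$. The next lemma deals with this difficulty.

\begin{lemma}\label{alg}
Let $\gR\subset\gB(\sH)$ be a $^*$-algebra, and let $J\in\gR$ be a complex structure commuting with all selfadjoint elements of $\gR$. If the unitaries $V,W\in\gR$ commute with $J$, then
$$VW[J,X]=WV[J,X]\qquad\mbox{for all }X\in\gR\:.$$
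\end{lemma}

\begin{proof}
If $Y\in\gR$ anticommutes with $J$, so does $Y^*$. Then $Y+Y^*$ both commutes and anticommutes with $J$, and so it vanishes. Thus $Y^*=-Y$.

This applies to $B:=[J,X]$, which anticommutes with $J$ because $J^2=-I$. It also applies to $VB$. Hence $VB=-(VB)^*=BV^{-1}$. The same identity holds with $W$ or $WV$ in place of $V$, so
$$VWB=VBW^{-1}=BV^{-1}W^{-1}=B(WV)^{-1}=WVB\:.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have $\gR_U\subset\gR$. A projector in $\gZ_U$ therefore lies in $\cL_\gR$ and is fixed by $h$, so it is $0$ or $I$. Some $T_a$ differs from $I$ by local faithfulness. By Proposition \ref{key}, $\tilde P_0$ is injective and its polar factor $J\in\gZ_U\subset\gR$ is a complex structure. We show that this $J$ has all the stated properties; (c) is already clear.

The operator $J$ commutes with every $U_g$. It also commutes with $\gZ_\gR$, since $J\in\gR$. By Definition \ref{RES}(iii) it commutes with $\cL_\gR$, and then by (A4) with all selfadjoint elements of $\gR$.

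Let $X\in\gR$ and $B:=[J,X]$. Lemma \ref{alg} gives $U_gT_aB=T_aU_gB$. By (\ref{cov}) this means
$$T_{a-\Lambda_g^{-1}a}\,B=B\qquad\mbox{for all }g\in\cP\:,\ a\in\bR^4\:.$$
Take for $\Lambda_g$ a non-trivial boost of the plane spanned by $e_0$ and $e_1$. Its eigenvalues on that plane are $e^{\pm z}\neq1$, so $a-\Lambda_g^{-1}a$ takes every value $te_0$. Hence $T_{te_0}B=B$ for all $t$, and the range of $B$ lies in $\mathrm{Ker}\,\tilde P_0=\{0\}$. Thus $B=0$, and $J\in\gZ_\gR$. Lemma \ref{schur} now gives (a) and $\gR=\{J\}'=\gB(\sH_J)$.

A projector commuting with all the $U_g$ commutes with $J\in\gR_U$. So it lies in $\{J\}'=\gR$, and being fixed by $h$ it is $0$ or $I$. Therefore $U$ is a real WRES. Theorem \ref{main1}(f) gives $\gR_U=\gB(\sH_J)=\gR$, and with it (b) and (d).
\end{proof}

\section{Conclusions}\label{sec5}
Both versions of the theorem come from the formula $J=iE(V_+)-iE(V_-)$. The hypothesis on the mass is used once, to show that $E(S)=0$. The massive and massless cases are treated together, and we never need to know that $M_U^2$ is a scalar. The passage from the first version to the second uses the Poincar\'e group only through the fact that every time translation is a group commutator. Separability and Definition \ref{RES}(ii) play no part in the proofs, and local faithfulness serves only to ensure that some translation acts non-trivially.

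\appendix
\section*{Appendix}
\section{Textbook results used in the proofs}

\noindent{\bf (A1)} {\em Schur's lemma} \cite[Chapter 3]{Fo}. The commutant of an irreducible $^*$-closed family of bounded operators on a complex Hilbert space is $\bC I$.

\medskip\noindent{\bf (A2)} {\em Generators and the G\r{a}rding space} (\cite[Chapter 10]{Sc}, \cite[Section VIII.4]{RS}). For a strongly continuous unitary representation of a Lie group, each generator $A$ is anti-selfadjoint. The space $D$ is dense, is contained in the domain of $A$, is invariant under $A$ and under the representation, and is a core for $A$.

\medskip\noindent{\bf (A3)} {\em Stone's theorem for $\bR^n$} (\cite[Section VIII.4]{RS}, \cite[Chapter 4]{Fo}). A strongly continuous unitary representation $T$ of $\bR^n$ on a complex Hilbert space has the form $T_a=\int e^{ip\cdot a}dE(p)$ for a unique Borel PVM $E$. The generator of $t\mapsto T_{ta}$ is $\int ip\cdot a\,dE(p)$. A bounded operator commuting with all the $T_a$ commutes with $E$.

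\medskip\noindent{\bf (A4)} {\em Spectral theorem} \cite[Chapters VII and VIII]{RS}. The spectral projectors of a selfadjoint operator $A$ commute with every bounded $B$ such that $BA\subset AB$. A bounded selfadjoint operator is a norm limit of real linear combinations of its spectral projectors. In particular, a selfadjoint element of a von Neumann algebra $\gR$ is a norm limit of real linear combinations of elements of $\cL_\gR$.

\medskip\noindent{\bf (A5)} {\em Polar decomposition} \cite[Section VIII.9]{RS}. A closed densely defined operator $A$ factors uniquely as $A=JN$, where $N$ is positive and selfadjoint and $J$ is a partial isometry with the same kernel as $N$. One writes $|A|:=N$.

\medskip\noindent Statements (A2), (A4) and (A5) also hold in a real Hilbert space, by restriction from the complexification. Indeed, adjoints, closures and generators are compatible with complexification, the G\r{a}rding space of the extended representation is $D+iD$, and the spectral projectors and polar factors of an extended operator commute with $C$ by their uniqueness.

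\end{document}
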